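\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[The entropy function of the boundary driven TASEP]
{A short derivation of the entropy function of the boundary driven TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Bernardin, Gon\c{c}alves and Landim
for the entropy function and the pressure of the boundary driven totally
asymmetric simple exclusion process. The stationary probability of each
configuration is estimated directly, and Jensen's inequality reduces the
resulting variational problem to constant profiles. We also find all optimal
profiles, recover the limit of the Gibbs--Shannon entropy, and prove the
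corresponding central limit theorem, which degenerates in the maximal current
phase.
\end{abstract}

\maketitle

\section{Introduction}

A lattice gas placed between two reservoirs of different densities reaches a
stationary state that is not given by a local Hamiltonian. One may still call
minus the logarithm of the probability of a configuration its energy, and count
the configurations of a given energy. This leads to the entropy function of
Bernardin and Landim \cite{BL}. Bernardin, Gon\c{c}alves and Landim \cite{BGL}
computed it for the totally asymmetric simple exclusion process (TASEP), and
remarked that they had no simple explanation for their formulas. The purpose of
this paper is to give a short proof that supplies one.

Fix $0<\rho_-<\rho_+<1$. A configuration is a word $\eta\in\{0,1\}^n$, where
$\eta_x=1$ means that site $x$ is occupied. In the \emph{competitive} TASEP a
particle jumps to the right at rate $1$, enters at site $1$ at rate $\rho_-$
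and leaves from site $n$ at rate $1-\rho_+$. In the \emph{cooperative} TASEP it
jumps to the left at rate $1$, enters at site $n$ at rate $\rho_+$ and leaves
from site $1$ at rate $1-\rho_-$. Moves onto occupied sites are forbidden. The
superscripts $+$ and $-$ refer to the competitive and the cooperative model
respectively, and are dropped in statements valid for both.

Let $\mu_n$ be the stationary measure and $Y_n(\eta)=-\frac1n\log\mu_n(\eta)$.
The \emph{entropy function} and the \emph{pressure} are
\begin{equation}\label{eq:def}
S(E)=\lim_{\delta\downarrow0}\lim_{n\to\infty}\frac1n
\log\#\{\eta:|Y_n(\eta)-E|\le\delta\},\qquad
P(\theta)=-\lim_{n\to\infty}\frac1n\log\sum_\eta\mu_n(\eta)^\theta .
\end{equation}
The \emph{energy band} is the set where $S>-\infty$. We write $J(E)=E-S(E)$.

Put $s(t)=t\log t+(1-t)\log(1-t)$, $\chi(t)=t(1-t)$, $\varphi_\pm=s'(\rho_\pm)$,
$\Delta=\varphi_+-\varphi_-$ and
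\[
\gamma(t,\varphi)=t\varphi-\log(1+e^\varphi).
\]
Note that $\gamma(1-t,\varphi)=\gamma(t,-\varphi)$, that $\gamma$ is strictly
concave in $\varphi$, and that $\gamma(t,\varphi)\le s(t)$ with equality exactly
when $\varphi=s'(t)$.

A \emph{profile} is a measurable function $u:[0,1]\to[0,1]$, defined up to null
sets. It represents the density of \emph{holes}, so the particle density is
$1-u$. Let $\mc F$ be the set of non-decreasing functions
$\psi:[0,1]\to[\varphi_-,\varphi_+]$, and let $\Phi\subset\mc F$ consist of the
steps $\varphi_-\mathbf 1_{[0,y)}+\varphi_+\mathbf 1_{[y,1]}$, $0\le y\le1$.
Define
\begin{align*}
\bb S(u)&=-\int_0^1s(u)\,dx, &
\mc H(u,\psi)&=\int_0^1\gamma(u,\psi)\,dx,\\
\mc E^+(u)&=\min_{\psi\in\Phi}\mc H(u,\psi), &
\mc E^-(u)&=\sup_{\psi\in\mc F}\mc H(u,\psi),\\
\bar V^+&=\log\min_{[\rho_-,\rho_+]}\chi, &
\bar V^-&=\log\max_{[\rho_-,\rho_+]}\chi .
\end{align*}
Then $-\bb S+\mc E-\bar V$ is the non-equilibrium free energy of Derrida,
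Lebowitz and Speer \cite{DLS}, although we shall not use this
fact.\footnote{In \cite{BGL}, $n=2N+1$, profiles live on $[-1,1]$, and the
supremum is taken over an $L^1$-dense subset of $\mc F$. These conventions do
not affect the results.} On the constant profile $t$, the functional
$\mc E^\pm$ takes the value
\[
g^+(t)=\min\{\gamma(t,\varphi_-),\gamma(t,\varphi_+)\},\qquad
g^-(t)=\max_{\varphi_-\le\varphi\le\varphi_+}\gamma(t,\varphi).
\]
All the entropy formulas of \cite{BGL} are cases of the following statement.

\begin{theorem}\label{th:main}
The limits \eqref{eq:def} exist, $P(\theta)=\inf_E\{\theta E-S(E)\}$, and
\begin{equation}\label{eq:main}
S(E)=\sup\{\bb S(u):\mc E(u)=E+\bar V\}
=\sup\{-s(t):t\in[0,1],\ g(t)=E+\bar V\},
\end{equation}
where $\sup\emptyset=-\infty$.
\end{theorem}

In \cite{BGL} the first equality rests on the large deviation principle of
\cite{DLS}, a strong form of local equilibrium, and an argument from \cite{BL}.
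The variational problem is then reduced to constrained optimization in two or
four variables, which is carried out case by case in two long appendices. The
large deviation principle has since been rederived \cite{BZ,GI}, but we know of
no other computation of $S$. We make two changes to the proof.
\begin{itemize}
\item We estimate $\mu_n(\eta)$ for every $\eta$, starting from the two-line
representation of Bryc and Zatitskii \cite{BZ}, an analogue of the two-layer
Gibbs measures of \cite{BCY}. This replaces both local equilibrium and the large
deviation principle of \cite{DLS}.
\item Every profile $u$ can be averaged over intervals to give a profile $v$
with $\mc E(u)=\int g(v)$. Since the best entropy of a constant profile is a
concave function of its energy, Jensen's inequality shows that no profile does
better than a constant. This replaces the optimization, in both models at once.
\end{itemize}
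The averaging comes from earlier work: it is the convex envelope construction of
\cite{DLS} in the cooperative case, and both versions are used in \cite{BGL} as
a first reduction. The passage to the limit by Mogulskii's theorem follows
\cite{BZ}. We include proofs of everything we need about the TASEP, so only
textbook probability is assumed.

Sections \ref{sec:comp} and \ref{sec:coop} give the explicit results for the two
models. They correspond to Sections 2 and 3 of the arXiv version of \cite{BGL},
with three differences. First, the uniqueness of the optimal profile stated
there fails on the line $\rho_-+\rho_+=1$, where we list all maximizers.
Second, the indices $\pm$ in the first two cases of the formula for $P^+$ there
have to be exchanged, and the formula for $P^-$ has to be read by continuity at
$\theta=0$. Third, fluctuations are called Gaussian or non-Gaussian there
according to whether $J$ is quadratic or linear near its zero. We prove this
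dichotomy and add limit theorems for $Y_n$. Section \ref{sec:proofs} contains
the proofs, apart from the estimate of $\mu_n(\eta)$, which is in Section
\ref{sec:weights}, and the added limit theorems, which are in the Appendix.

\medskip\noindent\textbf{Conventions.}
Reflecting the lattice and exchanging particles with holes maps each model to
itself with $(\rho_-,\rho_+)$ replaced by $(1-\rho_+,1-\rho_-)$. This leaves
$S$, $P$ and $\bar V$ unchanged, and sends $u(x)$ to $1-u(1-x)$, preserving
$\bb S$ and $\mc E$. Without loss of generality we therefore assume from now on
that
\begin{equation}\label{eq:wlog}
\rho_-+\rho_+\ge1,\qquad\text{that is,}\qquad\varphi_+\ge|\varphi_-| .
\end{equation}
We always write $z=E+\bar V$. A \emph{maximizer} is a profile attaining the
first supremum in \eqref{eq:main}. When $\varphi_\pm\neq0$, let
\[
t_\pm(z)=\frac{z+\log(1+e^{\varphi_\pm})}{\varphi_\pm}
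\]
be the solution of $\gamma(t,\varphi_\pm)=z$. Thus $-s(t_\pm(z))$ is the
equilibrium entropy denoted $S_{\rho_\pm,\rho_\pm}(-z)$ in \cite{BGL}. Finally,
set
\[
p_r(\theta)=-\log\big(r^{-\theta}+(1-r)^{-\theta}\big),\qquad
\kappa(r)=\chi(r)s'(r)^2 .
\]

\section{Competitive TASEP}\label{sec:comp}

In this model put $\bar\rho=\rho_+$, so that $\bar V^+=\log\chi(\bar\rho)$. The
graphs of the affine functions $\gamma(\cdot,\varphi_\pm)$ cross at the point
$(\xi_0,W)$ given by
\[
\xi_0=\frac{\log(1+e^{\varphi_+})-\log(1+e^{\varphi_-})}{\Delta}\in(0,1),\qquad
W=\gamma(\xi_0,\varphi_\pm).
\]
Since $\gamma(\frac12,\varphi)=-\log(2\cosh\frac\varphi2)$, assumption
\eqref{eq:wlog} gives $\xi_0\ge\frac12$, with equality only if
$\rho_-+\rho_+=1$.

\subsection{Energy band}

\begin{proposition}\label{prop:band+}
The energy band is given by $\log(1-\rho_+)\le z\le W$ if $\rho_-\le\frac12$,
and by $\log(1-\rho_+)\le z\le\log\rho_-$ if $\rho_->\frac12$.
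\end{proposition}

\subsection{Entropy}

\begin{theorem}\label{th:ent+}
On the energy band, $S^+(E)=-s(t)$, where $t=t_+(z)$ for $z\le W$ and $t=t_-(z)$
for $z>W$. This function is strictly concave. It is smooth inside the band,
except for a corner at $z=W$ when $\rho_->\frac12$.

If $\rho_-+\rho_+>1$, the constant $t$ is the only maximizer. If
$\rho_-+\rho_+=1$, the maximizers are the profiles
$(1-t)\mathbf 1_{[0,y)}+t\mathbf 1_{[y,1]}$, $0\le y\le1$.
\end{theorem}

\subsection{Pressure}

Let $\theta_\pm=-s'(\xi_0)/\varphi_\pm$, except that $\theta_-=-\infty$ when
$\rho_-\le\frac12$.

\begin{theorem}\label{th:pr+}
The pressure is concave and continuously differentiable, and
\[
P^+(\theta)+\theta\bar V^+=
\begin{cases}
p_{\rho_+}(\theta),&\theta\ge\theta_+,\\
\theta W+s(\xi_0),&\theta_-<\theta<\theta_+,\\
p_{\rho_-}(\theta),&\theta\le\theta_-.
\end{cases}
\]
\end{theorem}

\subsection{Consequences}

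Let $\mc S(\mu_n)=-\sum_\eta\mu_n(\eta)\log\mu_n(\eta)$ be the Gibbs--Shannon
entropy. Its asymptotics, in both models, were first found by Bahadoran
\cite{B}.

\begin{theorem}\label{th:cons+}
Let $\bar E=-s(\bar\rho)$.
\begin{itemize}
\item[(i)] Under $\mu_n$, the variables $Y_n$ satisfy a large deviation
principle with rate function $J$, whose only zero is $\bar E$. Moreover
$\mc S(\mu_n)/n\to\bar E$.
\item[(ii)] $J$ is smooth near $\bar E$, and $J''(\bar E)=1/\kappa(\bar\rho)$.
\item[(iii)] Under $\mu_n$, $\sqrt n\,(Y_n-\bar E)$ converges in law to a
centered Gaussian variable of variance $\kappa(\bar\rho)$.
\end{itemize}
\end{theorem}

The mean and the variance are those of the Bernoulli product measure of density
$\bar\rho$. On the line $\rho_-+\rho_+=1$ they are the same for $\rho_-$ and
$\rho_+$, hence for every shock between these densities.

\section{Cooperative TASEP}\label{sec:coop}

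In this model put $\bar\rho=\max\{\rho_-,\frac12\}$, so that again
$\bar V^-=\log\chi(\bar\rho)$. The case $\rho_-\le\frac12$ is the maximal
current phase.

\subsection{Energy band}

\begin{proposition}\label{prop:band-}
The energy band is given by $\log(1-\bar\rho)\le z\le\log\rho_+$.
\end{proposition}

\subsection{Entropy}

\begin{theorem}\label{th:ent-}
On the energy band,
\[
S^-(E)=
\begin{cases}
-s(t_-(z)),&z<s(\bar\rho),\\
-z,&s(\bar\rho)\le z\le s(\rho_+),\\
-s(t_+(z)),&z>s(\rho_+),
\end{cases}
\]
the first case being empty if $\rho_-\le\frac12$. This function is concave.
Inside the band it is $C^1$ but not $C^2$.

In the second case the maximizers are the non-decreasing profiles
$u:[0,1]\to[\rho_-,\rho_+]$ with $\bb S(u)=-z$. In the other two, let
$t=t_-(z)$ and $t=t_+(z)$ respectively. If $\rho_-+\rho_+>1$, the constant $t$
is the only maximizer. If $\rho_-+\rho_+=1$, the maximizers are the profiles
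$(1-t)\mathbf 1_{[0,y)}+t\mathbf 1_{[y,1]}$, $0\le y\le1$.
\end{theorem}

\subsection{Pressure}

\begin{theorem}\label{th:pr-}
We have
\[
P^-(\theta)+\theta\bar V^-=
\begin{cases}
p_{\bar\rho}(\theta),&\theta\ge-1,\\
p_{\rho_+}(\theta),&\theta\le-1.
\end{cases}
\]
The pressure is concave and fails to be differentiable exactly at $-1$. It is
affine on $[-1,\infty)$ if $\rho_-\le\frac12$.
\end{theorem}

In both models, $P(\theta)=-\log(\bar\rho^{\,\theta}+(1-\bar\rho)^\theta)$ for
$\theta\ge0$. So the R\'enyi entropies agree to leading order with those of a
Bernoulli measure; compare \cite{WBE}.

\subsection{Consequences}

\begin{theorem}\label{th:cons-}
Part (i) of Theorem \ref{th:cons+} holds for the cooperative TASEP, and so do
(ii) and (iii) if $\rho_->\frac12$. If $\rho_-\le\frac12$, then
$\bar E=\log2$ and instead:
\begin{itemize}
\item[(ii$'$)] $J=+\infty$ to the left of $\bar E$, and $J(E)=2(E-\bar E)$ in a
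right neighborhood of $\bar E$.
\item[(iii$'$)] $\mu_n\big(n|Y_n-\bar E|\le3\log n\big)\to1$. In particular
$\sqrt n\,(Y_n-\bar E)\to0$ in probability.
\end{itemize}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Constant profiles}

By definition,
\begin{equation}\label{eq:g}
g^+(t)=
\begin{cases}
\gamma(t,\varphi_+),&t\le\xi_0,\\
\gamma(t,\varphi_-),&t\ge\xi_0,
\end{cases}
\qquad
g^-(t)=
\begin{cases}
\gamma(t,\varphi_-),&t\le\rho_-,\\
s(t),&\rho_-\le t\le\rho_+,\\
\gamma(t,\varphi_+),&t\ge\rho_+.
\end{cases}
\end{equation}
Let $I$ be the largest interval on which $g$ is strictly increasing. If
$\rho_->\frac12$, then $I=[0,1]$. Otherwise $I^+=[0,\xi_0]$ and
$I^-=[\frac12,1]$. Define a continuous function $\sigma$ on the interval
$B=g(I)$ by
\[
\sigma(g(t))=-s(t),\qquad t\in I,
\]
and put $\sigma=-\infty$ outside $B$. Let $L^+=\emptyset$ and
$L^-=[s(\bar\rho),s(\rho_+)]$, so that $\sigma(z)=-z$ on $L$.

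\begin{lemma}\label{lem:const}
\begin{itemize}
\item[(a)] $\sigma$ is concave on $B$, and strictly concave on each component
of $B\setminus L$.
\item[(b)] For every $t\in[0,1]$ we have $g(t)\in B$ and
$-s(t)\le\sigma(g(t))$. The inequality is strict if $t\notin I$,
$g(t)\notin L$ and $\rho_-+\rho_+>1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Inside $I$ we have
\begin{equation}\label{eq:slope}
\sigma'(g(t))=-s'(t)/g'(t).
\end{equation}
On the affine pieces of $g$ this equals $-s'(t)/\varphi_\pm$, with a positive
denominator, and strictly decreases. Where $g=s$ it equals $-1$. The only
possible discontinuity is at $\xi_0$, in the competitive model with
$\rho_->\frac12$. There it jumps downwards, because $s'(\xi_0)>0$ and
$\varphi_+>\varphi_->0$.

(b) We may assume $t\notin I$. Then $-\varphi_+\le\varphi_-\le0$ and
$1-t\in I$. Let $c$ be the endpoint of $I$ lying in $(0,1)$. In the competitive
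model $t>\frac12$, so $\gamma(t,\cdot)$ strictly increases on $(-\infty,0]$ and
\[
g(1-t)=\gamma(t,-\varphi_+)\le\gamma(t,\varphi_-)=g(t)\le g(c).
\]
In the cooperative model $t<\frac12$, so $\gamma(t,\cdot)$ decreases on
$[0,\infty)$ and
\[
g(1-t)=\max_{[-\varphi_+,0]}\gamma(t,\cdot)\ge
\max_{[\varphi_-,0]}\gamma(t,\cdot)=g(t)\ge\gamma(t,0)=g(c).
\]
In both models, therefore, $g(t)=g(t')$ for some $t'\in I$ between $c$ and
$1-t$. Since $|c-\frac12|<|t-\frac12|$, we get
$-s(t)\le-s(t')=\sigma(g(t))$, with equality only if $t'=1-t$.

If $\varphi_+>|\varphi_-|$, the first inequality in each display is strict, so
that $t'\ne1-t$. The one exception is the cooperative model with $t\ge\rho_-$,
and then $g(t)=s(t)\in L$.
\end{proof}

\subsection{Reduction to constant profiles}

Call a profile \emph{ordered} if it is non-increasing in the competitive model,
or non-decreasing in the cooperative one. An \emph{average} of $u$ is a profile
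obtained by replacing $u$ by its mean on each of a family of disjoint intervals.

\begin{lemma}\label{lem:av}
Every profile $u$ has an ordered average $v$ with
$\mc E(u)=\int_0^1g(v)\,dx$. If $u$ is ordered, one can take $v=u$.
\end{lemma}

\begin{proof}
\emph{Competitive model.} Let $y$ be the position of a minimizing step. Let $v$
be equal to the mean $a$ of $u$ on $[0,y)$ and to its mean $b$ on $[y,1]$,
omitting an interval of length zero. Then
\[
\mc E(u)=y\,\gamma(a,\varphi_-)+(1-y)\,\gamma(b,\varphi_+).
\]
Comparison with the steps at $0$ and at $1$ gives
$\gamma(a,\varphi_-)\le\gamma(a,\varphi_+)$ and
$\gamma(b,\varphi_+)\le\gamma(b,\varphi_-)$. Hence $a\ge\xi_0\ge b$ and
$\mc E(u)=\int g(v)$. If $u$ is non-increasing, the lower bound
$\mc H(u,\psi)\ge\int g(u)$, valid for all $\psi\in\Phi$, is attained by placing
the step where $u$ crosses $\xi_0$.

\emph{Cooperative model.} Let $G$ be the convex envelope of $U(x)=\int_0^xu$,
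and let $v=G'$. We have $G=U$ at $0$ and $1$, $G$ is affine on each component of
$\{G<U\}$, and $G'=U'$ almost everywhere on $\{G=U\}$. So $v$ is an ordered
average of $u$, equal to $u$ if $u$ is ordered. For $\psi\in\mc F$, integration
by parts gives $\int(u-v)\psi\,dx=-\int(U-G)\,d\psi\le0$. Hence
\[
\mc H(u,\psi)\le\mc H(v,\psi)\le\int_0^1g(v)\,dx .
\]
Now take for $\psi(x)$ the point of $[\varphi_-,\varphi_+]$ nearest to
$s'(v(x))$. This function belongs to $\mc F$, is constant on each component of
$\{G<U\}$, and maximizes $\gamma(v(x),\cdot)$ on $[\varphi_-,\varphi_+]$. It
turns both inequalities into equalities.
\end{proof}

Suppose that $\mc E(u)=z$, and let $v$ be given by Lemma \ref{lem:av}. Then
$z=\int g(v)\in B$, and
\begin{equation}\label{eq:chain}
\bb S(u)\ \le\ \bb S(v)\ \le\ \int_0^1\sigma(g(v))\,dx\ \le\ \sigma(z).
\end{equation}
The middle step is Lemma \ref{lem:const}(b), and the outer ones are Jensen's
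inequality for $-s$ and for $\sigma$. For $z\in B$, the constant $t\in I$ with
$g(t)=z$ attains this bound. Thus, for every real $z$,
\begin{equation}\label{eq:var}
\sup\{\bb S(u):\mc E(u)=z\}=\sup\{-s(t):g(t)=z\}=\sigma(z).
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

Let $u^\eta$ be the profile equal to $1-\eta_x$ on the cell
$[\frac{x-1}n,\frac xn)$. In Section \ref{sec:weights} we show that
$\mu_n=\omega/Z_n$, where $Z_n=\sum_\eta\omega(\eta)$ and
\begin{equation}\label{eq:unif}
-\frac1n\log\omega(\eta)=\mc E(u^\eta)+O(n^{-1/2})
\qquad\text{uniformly in }\eta .
\end{equation}

Give the profiles the distance $d(u,\tilde u)=\sup_x|\int_0^x(u-\tilde u)|$.
Mogulskii's theorem \cite[Section 5.1]{DZ} says that, when $\eta$ is uniform on
$\{0,1\}^n$, the profile $u^\eta$ satisfies a large deviation principle with
speed $n$ and good rate function $\log2-\bb S$. Integration by parts gives
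$|\mc H(u,\psi)-\mc H(\tilde u,\psi)|\le(\varphi_++\Delta)\,d(u,\tilde u)$ for
$\psi\in\mc F$, so $\mc E$ is continuous. By the contraction principle,
\eqref{eq:var} and \eqref{eq:unif}, the uniformly bounded variables
$-\frac1n\log\omega$ satisfy, under the uniform law, a large deviation principle
with rate function $\log2-\sigma$. Varadhan's lemma then gives
\begin{equation}\label{eq:varadhan}
\lim_{n\to\infty}\frac1n\log\sum_\eta\omega(\eta)^\theta
=\max_{z\in B}\{\sigma(z)-\theta z\}.
\end{equation}

For $\theta=1$ the maximum is attained only at
\[
\bar z=g(1-\bar\rho)=(1-\bar\rho)\log\bar\rho+\bar\rho\log(1-\bar\rho).
\]
Indeed, if $\bar\rho>\frac12$, then $\sigma'(\bar z)=1$ by \eqref{eq:slope}, and
$\bar z\notin L$. If $\bar\rho=\frac12$, then $\bar z$ is the left endpoint of
$B$ and $\sigma$ is decreasing. Hence
\begin{equation}\label{eq:Z}
\lim_{n\to\infty}\frac1n\log Z_n=-s(\bar\rho)-\bar z
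=-\log\chi(\bar\rho)=-\bar V .
\end{equation}

So, under the uniform law, $Y_n$ has rate function $\log2-\sigma(E+\bar V)$.
For all small $\delta>0$, the function $\sigma$ has the same supremum over
$(z-\delta,z+\delta)$ and $[z-\delta,z+\delta]$, because it is continuous on
$B$. This supremum is therefore the inner limit in \eqref{eq:def}, and letting
$\delta\downarrow0$ gives $S(E)=\sigma(z)$. Now \eqref{eq:main} is
\eqref{eq:var}, and the statement about $P$ follows from \eqref{eq:varadhan} and
\eqref{eq:Z}. \qed

\subsection{Proof of Propositions \ref{prop:band+}, \ref{prop:band-} and
Theorems \ref{th:ent+}, \ref{th:ent-}}

We have just seen that $S(E)=\sigma(z)$. The band $B=g(I)$ and the formulas are
read off from \eqref{eq:g}. Concavity and regularity follow from Lemma
\ref{lem:const}(a) and \eqref{eq:slope}.

The maximizers are the cases of equality in \eqref{eq:chain}. Since $s$ is
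strictly convex, the first step forces $u=v$. So we need only consider ordered
profiles, for which the constraint reads $\int g(u)=z$.

Let $z\in L$. We have $g^-\le s$, with equality exactly on $[\rho_-,\rho_+]$.
Thus $\bb S(u)=-\int g(u)$ if and only if $u$ takes its values in
$[\rho_-,\rho_+]$, which gives the stated maximizers.

Let $z\in B\setminus L$, and let $t\in I$ solve $g(t)=z$. Since $\sigma$ is
strictly concave near $z$, the last step of \eqref{eq:chain} forces $g(u)=z$
almost everywhere. If $\rho_-+\rho_+>1$, the middle step and Lemma
\ref{lem:const}(b) then force $u=t$. If $\rho_-+\rho_+=1$, then $g$ is symmetric
about $\frac12$ and $g^{-1}(z)=\{t,1-t\}$. Every ordered profile with these
values has entropy $-s(t)$, and these are the profiles listed. \qed

\subsection{Proof of Theorems \ref{th:pr+} and \ref{th:pr-}}

By Theorem \ref{th:main},
\[
P(\theta)+\theta\bar V=\min_{z\in B}\{\theta z-\sigma(z)\}.
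\]
If $\theta$ is a slope of the arc on which $\sigma=-s\circ t_\pm$, the minimum
is
\[
\min_{0\le t\le1}\{\theta\gamma(t,\varphi_\pm)+s(t)\}=p_{\rho_\pm}(\theta).
\]
The slopes are given by \eqref{eq:slope}. In the competitive model they fill
$[\theta_+,\infty)$ on the arc $+$, and $(-\infty,\theta_-]$ on the arc $-$ if
it is present. For the remaining $\theta$ the minimum is at $z=W$. In the
cooperative model they fill $(-\infty,-1]$ on the arc $+$ and $[-1,\infty)$ on
the arc $-$. If the latter is absent, the minimum for $\theta\ge-1$ is at
$z=-\log2$ and equals $-(\theta+1)\log2=p_{1/2}(\theta)$.

Finally, $P$ is a minimum of affine functions. It is therefore concave, and it
is differentiable exactly where the minimizing $z$ is unique. By Lemma
\ref{lem:const}(a), uniqueness fails only in the cooperative model at
$\theta=-1$. \qed

\subsection{Proof of Theorems \ref{th:cons+} and \ref{th:cons-}}

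The density of $\mu_n$ with respect to the uniform law is $2^ne^{-nY_n}$.
Tilting the large deviation principle for $Y_n$ by this density gives the rate
function $J$. By \eqref{eq:Z} and the uniqueness of $\bar z$, its only zero is
$\bar z-\bar V=\bar E$. Hence $Y_n\to\bar E$ in probability. The $Y_n$ are
uniformly bounded, so their means $\mc S(\mu_n)/n$ converge too. This is (i).

If $\bar\rho>\frac12$, then $g$ is affine with slope $s'(\bar\rho)$ near
$1-\bar\rho$. So $J$ is smooth near $\bar E$ and
$J''(\bar E)=s''(1-\bar\rho)/s'(\bar\rho)^2=1/\kappa(\bar\rho)$, which is (ii).
If $\bar\rho=\frac12$, then $\bar V=-2\log2$, and (ii$'$) follows from
Proposition \ref{prop:band-} and Theorem \ref{th:ent-}. Parts (iii) and
(iii$'$) are proved in the Appendix. \qed

\section{A pointwise estimate for the stationary state}\label{sec:weights}

It remains to prove \eqref{eq:unif}. Introduce a second word
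$\zeta\in\{0,1\}^n$. For $\psi\in\bb R^n$ and $0\le k\le n$, put
\[
T_\psi=\sum_{x=1}^n\psi_x(\eta_x+\zeta_x-1),\qquad
X_k=\sum_{x=1}^k(\eta_x+\zeta_x-1).
\]
We identify $\psi$ with the function equal to $\psi_x$ on the $x$-th cell.
Summing over each $\zeta_x$ separately gives
\begin{equation}\label{eq:prod}
\sum_\zeta e^{T_\psi}=e^{-n\mc H(u^\eta,\psi)} .
\end{equation}
Let $\psi^k$ be the vector whose first $k$ entries are $\varphi_-$ and whose
other entries are $\varphi_+$, and write
$T_k=T_{\psi^k}=\varphi_+X_n-\Delta X_k$.

The next lemma is the two-line representation of \cite{BZ}. As in that paper,
the proof checks the relations of the matrix ansatz of \cite{DEHP}.

\begin{lemma}\label{lem:two}
The stationary measure is proportional to $\omega$, where
\[
\omega^+(\eta)=\sum_\zeta\exp\max_{0\le k\le n}T_k,\qquad
\omega^-(\eta)=\sum_\zeta\exp\min_{0\le k\le n}T_k .
\]
\end{lemma}

\begin{proof}
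In the competitive model
$\omega(\eta)=\sum_\zeta\exp(\varphi_+X_n-\Delta\min_kX_k)$. This is a sum over
paths $X$ in which a letter $1$ of $\eta$ allows the steps $0$ and $1$, and a
letter $0$ allows the steps $0$ and $-1$. For all words $\alpha,\beta$, possibly
empty,
\[
\omega(0\alpha)=\frac{\omega(\alpha)}{\rho_-},\qquad
\omega(\alpha1)=\frac{\omega(\alpha)}{1-\rho_+},\qquad
\omega(\alpha10\beta)=\omega(\alpha1\beta)+\omega(\alpha0\beta).
\]
Indeed, an initial step $0$ or $-1$ shifts the endpoint and the minimum equally,
which gives the factor $1+e^{-\varphi_-}$. A final step $0$ or $1$ does not
change the minimum, which gives the factor $1+e^{\varphi_+}$. The two steps of
$10$ can be merged without changing the minimum. Their four possible sums,
$0,1$ and $0,-1$, are the steps of a letter $1$ and those of a letter $0$.

Let $c_x$ be $2\eta_x-1$ times the weight of $\eta$ with its $x$-th letter
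deleted. By these relations, the net flow of weight into $\eta$ is $c_1$ from
the left reservoir, $c_{x+1}-c_x$ from the bond $(x,x+1)$, and $-c_n$ from the
right reservoir. These terms sum to zero, so $\omega$ is stationary.

This argument did not use the sign of $\Delta$. It therefore applies to the
holes of the cooperative model, which move to the right between reservoirs of
densities $1-\rho_-$ and $1-\rho_+$. Replacing $(\eta,\zeta,\rho_\pm)$ by
$(1-\eta,1-\zeta,1-\rho_\pm)$ changes the signs of $X$, $\varphi_\pm$ and
$\Delta$, and turns the exponent into
$\varphi_+X_n-\Delta\max_kX_k=\min_kT_k$.
\end{proof}

\begin{proposition}\label{prop:point}
For every $n\ge1$ and every $\eta\in\{0,1\}^n$,
\[
1\le\omega^+(\eta)\,e^{n\mc E^+(u^\eta)}\le n+1,\qquad
e^{-\Delta\sqrt n}\le\omega^-(\eta)\,e^{n\mc E^-(u^\eta)}\le1 .
\]
\end{proposition}

\begin{proof}
\emph{Competitive model.} On each cell, $\mc H(u^\eta,\cdot)$ is an affine
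function of the position of the step, so
$\mc E^+(u^\eta)=\min_k\mc H(u^\eta,\psi^k)$. The bounds follow from
\eqref{eq:prod} and
\[
\max_k\sum_\zeta e^{T_k}\le\omega^+(\eta)\le\sum_k\sum_\zeta e^{T_k}.
\]

\emph{Cooperative model.} Since $\gamma$ is concave in $\varphi$, replacing an
element of $\mc F$ by its cell averages does not decrease
$\mc H(u^\eta,\cdot)$. Hence $\mc E^-(u^\eta)$ is the maximum of
$\mc H(u^\eta,\cdot)$ over the set $K$ of non-decreasing vectors in
$[\varphi_-,\varphi_+]^n$. Let $\psi$ attain it. The set $K$ is the convex hull
of $\psi^0,\dots,\psi^n$, so $\min_kT_k\le T_\psi$, and \eqref{eq:prod} gives
the upper bound.

For the lower bound, give $\zeta$ the law proportional to $e^{T_\psi}$. The
$\zeta_x$ are then independent with means $r_x=e^{\psi_x}/(1+e^{\psi_x})$. By
\eqref{eq:prod} and Jensen's inequality,
\[
\omega^-(\eta)\,e^{n\mc E^-(u^\eta)}
=\bb E\exp\min_k(T_k-T_\psi)\ \ge\ \exp\bb E\min_k(T_k-T_\psi).
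\]
The mean $\bb E[T_k-T_\psi]=\sum_x(\psi^k_x-\psi_x)(\eta_x+r_x-1)$ is minus the
derivative of $n\mc H(u^\eta,\cdot)$ at $\psi$ in the direction $\psi^k-\psi$.
It is non-negative, because $\psi$ is a maximum point on $K$. Subtracting it,
\[
T_k-T_\psi\ \ge\ \sum_{x=1}^n(\varphi_+-\psi_x)(\zeta_x-r_x)-\Delta M_k,
\qquad M_k=\sum_{x=1}^k(\zeta_x-r_x).
\]
The first sum is centered and does not depend on $k$. Doob's inequality gives
$\bb E\max_kM_k\le2(\bb EM_n^2)^{1/2}\le\sqrt n$. Therefore
$\bb E\min_k(T_k-T_\psi)\ge-\Delta\sqrt n$.
\end{proof}

\appendix

\section{Proof of the limit theorems (iii) and (iii$'$)}

We compare $\mu_n$ with product measures. Much finer comparisons can be found
in \cite{NS,SY}, and splitting the path at its minimum on the line
$\rho_-+\rho_+=1$ is an idea of \cite{BNW}. We use the elementary bound
\begin{equation}\label{eq:markov}
\nu\{\eta:\nu'(\eta)>a\,\nu(\eta)\}\le1/a,
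\end{equation}
valid for any probability measures $\nu,\nu'$ on $\{0,1\}^n$ and any $a>0$.

\subsection{The case $\bar\rho=\frac12$}

Here $0\in K$, so $\min_kT_k\le0$ and $\omega\le2^n$. There are
$\binom{2n}n\ge4^n/(2n+1)$ pairs $(\eta,\zeta)$ with $X_n=0$. Each has a cyclic
shift with $\max_kX_k=0$, and such a pair contributes $1$ to $Z_n$. Hence
$Z_n\ge4^n/(n(2n+1))$ and $\mu_n\le3n^22^{-n}$. On the other hand,
$\mu_n\{\mu_n<2^{-n}/n\}\le1/n$ by \eqref{eq:markov}. This proves (iii$'$).

\subsection{The case $\bar\rho>\frac12$}

Let $\mathbf P$ be the law on pairs $(\eta,\zeta)$ proportional to the summand
in Lemma \ref{lem:two}, so that its first marginal is $\mu_n$. Let $Q_k$ be the
law proportional to $e^{T_k}$, and $\nu_k$ its first marginal. Under $Q_k$ all
the $\eta_x$ and $\zeta_x$ are independent, with mean $\rho_-$ for $x\le k$ and
$\rho_+$ for $x>k$. Put $\ell=\lfloor n^{1/4}\rfloor$. We first choose a
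possibly random index $\tau$ such that, uniformly over the values $k$ that it
takes:
\begin{itemize}
\item[(a)] under $\nu_k$ every site has density $\bar\rho$ or $1-\bar\rho$;
\item[(b)] the densities $f_{n,k}$ of $\mathbf P(\,\cdot\mid\tau=k)$ with
respect to $Q_k$ are uniformly integrable, and $f_{n,k}$ is within $o(1)$ in
$L^1(Q_k)$ of a density that depends on at most $2\ell$ sites.
\end{itemize}

Let $R$ be a random walk from $0$ with steps $1,-1,0$ of probabilities
$\bar\rho^2$, $(1-\bar\rho)^2$, $2\chi(\bar\rho)$. It drifts to $+\infty$, and
$D_m=-\min_{0\le j\le m}R_j$ increases to a limit $D_\infty$. By the gambler's
ruin formula, $\bb P(D_\infty\ge i)=e^{-2is'(\bar\rho)}$ for integers $i\ge0$.

\emph{Cooperative model.} Take $\tau=n$. Under $Q_n$, $R_j=X_n-X_{n-j}$ is such
a walk, and $f_{n,n}$ is proportional to $e^{-\Delta D_n}$. Both
$e^{-\Delta D_n}$ and $e^{-\Delta D_\ell}$ converge in $L^1$ to
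$e^{-\Delta D_\infty}>0$, which gives (b).

\emph{Competitive model, $\rho_-+\rho_+>1$.} Take $\tau=0$ and $R=X$. Now
$f_{n,0}$ is proportional to $e^{\Delta D_n}$. The same argument applies,
because $\Delta<2\varphi_+$ makes $e^{\Delta D_\infty}$ integrable.

\emph{Competitive model, $\rho_-+\rho_+=1$.} Let $\tau$ be the first minimum
point of $X$. Then $f_{n,k}=\mathbf 1\{\tau=k\}/Q_k(\tau=k)$. Under $Q_k$, the
sequences $X_{k+j}-X_k$ and $X_{k-j}-X_k$ are initial segments of independent
copies of $R$. The event $\tau=k$ says that, for $j\ge1$, the first stays
non-negative and the second stays positive. Its probability is at least
$\bb P(R_j>0\text{ for all }j\ge1)^2>0$. Imposing the conditions only for
$j\le\ell$ adds a set of probability at most
$2\,\bb P(R_j\le0\text{ for some }j>\ell)=o(1)$. This gives (b).

Property (a) is clear in all three cases. It shows that, under $Q_k$,
$-\log\nu_k(\eta)$ is a sum of $n$ bounded i.i.d.\ variables whose law does not
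depend on $k$, with mean $\bar E$ and variance $\kappa(\bar\rho)$. A density
depending on $2\ell=o(\sqrt n)$ sites does not alter the joint law of the other
summands. By (b) and the central limit theorem,
$n^{-1/2}(-\log\nu_\tau(\eta)-n\bar E)$ converges in law under $\mathbf P$ to a
centered Gaussian variable of variance $\kappa(\bar\rho)$.

It remains to replace $\nu_\tau$ by $\mu_n$. By \eqref{eq:markov},
$Q_k(\mu_n>n^2\nu_k)\le n^{-2}$, so uniform integrability gives
$\mathbf P(\mu_n>n^2\nu_\tau)\to0$. By \eqref{eq:markov} again,
\[
\mathbf P(\nu_\tau>n^2\mu_n)\le\sum_{k=0}^n\mu_n\{\nu_k>n^2\mu_n\}
\le\frac{n+1}{n^2}.
\]
Thus $|\log\mu_n(\eta)-\log\nu_\tau(\eta)|\le2\log n$ with probability tending
to one, and (iii) follows. \qed

\end{document}
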